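\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\KH}{\mathbf{KH}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{A characterisation of the codense subcategories\\ of compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

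\begin{document}
\maketitle

\begin{abstract}
Isbell proved in 1960 that the unit square is codense in the category $\KH$ of compact Hausdorff spaces. We determine all full subcategories with this property. For this purpose we show that there is only one obstruction to codensity for a subcategory containing an arc, and that it lives on the triangle. The outcome is the following. \emph{A full subcategory of $\KH$ is codense if, and only if, one of its spaces carries a loop which is null-homotopic in that space, but not in its own image.}
\end{abstract}

\section{Introduction}\label{s:intro}

A compact Hausdorff space $X$ can be recovered in many ways from the continuous maps defined on it. Gelfand and Kolmogorov used the ring of real-valued maps~\cite{GK39}, and Kaplansky used their lattice~\cite{Kaplansky47}. Both reconstructions involve binary operations. Isbell discovered that unary operations are enough, provided the maps take values in the square $K=[0,1]^2$. Namely, the points of $X$ correspond to the functions $C(X,K)\to K$ which commute with all continuous self-maps of $K$~\cite[2.6]{Isbell60}. In his terminology, the square is \emph{right adequate} in the category $\KH$ of compact Hausdorff spaces. Today one says that it is \emph{codense}; see~\cite{AL21,Leinster13} for modern accounts of the notion. The unit interval, although it cogenerates $\KH$, is known not to be codense.

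This leaves open the problem of deciding which spaces, or classes of spaces, can take the place of the square. Equivalently, one may ask which classes of compact Hausdorff spaces have the Stone--\v{C}ech compactification as their codensity monad. The positive results known to us, including the recent~\cite[Theorem~7.3]{LWMU25}, concern classes in which some space contains a square. We have found in the literature neither a criterion for codensity nor an explicit formulation of the general problem.

Theorem~\ref{t:main} solves it. Call a space \emph{thin} if each of its null-homotopic loops is null-homotopic in its own image. This amounts to saying that the inclusion of each closed subspace is injective on fundamental groups. We prove that a full subcategory of $\KH$ is codense precisely when one of its objects is not thin. No metrisability, local connectedness or smallness assumption is made. It follows that every codense subcategory contains a single space which is codense by itself, and that codensity can be tested on one object of $\KH$, the triangle. The criterion cannot be replaced by either of the two conditions that Isbell's theorem brings to mind: there is a codense space containing no square, and there are Peano continua of every dimension which are not codense.

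The proof has two ingredients. The first is combinatorial. If a function $C(X,[0,1])\to[0,1]$ commutes with the unary operations and is not an evaluation, then three closed subsets of $X$ witness this fact. The second is topological. Three closed sets with empty intersection give a map from $X$ to the triangle, and this map carries the given function to one specific functional $\mu$. It then remains to identify the spaces which cannot tell $\mu$ from an evaluation. These are the thin ones.

The result has a zero-dimensional counterpart. The codensity monad of the inclusion of finite sets into sets is the ultrafilter monad~\cite{KG71}, and a three-element set already suffices; see~\cite{GH70} and~\cite[Section~3]{Leinster13}. Thus, in dimension zero what is needed is a third point. For arbitrary compact Hausdorff spaces what is needed is a singular triangle whose three sides have no point in common.

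Section~\ref{s:codense} collects background on codensity and on continua. In Section~\ref{s:quasi} we represent the relevant limits by means of quasi-points. Thin spaces and the functional $\mu$ are studied in Section~\ref{s:thin}. Section~\ref{s:main} contains the main result and the examples just mentioned. In Section~\ref{s:isbell} we recover Isbell's theorem, in a form which uses finitely many operations. Two complements close the paper: Section~\ref{s:states} treats the linearity of quasi-states, and Section~\ref{s:tych} treats non-compact spaces.

\medskip
Some of our tools come from two subjects in which codensity plays no role, and we now indicate what is borrowed. Our quasi-points are, in a different presentation, the simple quasi-states of Aarnes~\cite{Aarnes91,Aarnes93}. Lemmas~\ref{l:large} and~\ref{l:continuum} belong to his theory, and $\mu$ is a variant of his examples. Lemma~\ref{l:dim-one} is a special case of a theorem proved by Wheeler for the large inductive dimension~\cite{Wheeler95}, and by Shakhmatov for the covering dimension. Further, the thinness of one-dimensional spaces and the use of dendrites to establish it go back to Curtis and Fort~\cite{CF57,CF59}; see also~\cite{CC06}. We include short proofs of the facts we need. The contribution of this paper consists of the universal property of $\mu$ in Proposition~\ref{p:universal}, its link with thinness in Proposition~\ref{p:thin}, and the theorems derived from them.

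\begin{notation}
A \emph{map} is a continuous function, and $C(X,Y)$ is the set of maps from $X$ to $Y$. We put $I=[0,1]$ and
\[
\Delta=\{(t_0,t_1,t_2)\in I^3\mid t_0+t_1+t_2=1\}.
\]
The side of $\Delta$ defined by $t_i=0$ is $E_i$, the opposite vertex is $v_i$, and $\partial\Delta=E_0\cup E_1\cup E_2$. A \emph{loop} is a map with domain $\partial\Delta$. Covering dimension is denoted by $\dim$. All subcategories are full, and may be large.
\end{notation}

\section{Codense subcategories}\label{s:codense}

Let $\A$ be a subcategory of $\KH$, and $X$ a compact Hausdorff space. The \emph{canonical diagram} of $X$ is the functor $(X\downarrow\A)\to\KH$ which sends $f\colon X\to A$ to $A$. The maps $f$ form a cone over it, with vertex $X$. The subcategory $\A$ is \emph{codense} if this cone is a limit for every $X$. A space is codense if so is the subcategory having that space as its only object.

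\begin{definition}
An \emph{$\A$-point} of $X$ is an assignment $\xi$ of a point $\xi(f)\in A$ to each map $f\colon X\to A$ with $A$ in $\A$, such that $\xi(a\circ f)=a(\xi(f))$ for every morphism $a\colon A\to A'$ of $\A$. For $x\in X$, the \emph{evaluation} at $x$ is the $\A$-point $f\mapsto f(x)$.
\end{definition}

\begin{lemma}\label{l:points}
The space $X$ is the limit of its canonical diagram if, and only if, each $\A$-point of $X$ is the evaluation at exactly one point.
\end{lemma}
\begin{proof}
The $\A$-points are the cones whose vertex is the one-point space, so the condition is necessary. Suppose it holds. Then the maps from $X$ to objects of $\A$ separate points. As $X$ is compact, it has the initial topology with respect to them. Let $(c_f\colon Y\to A)_f$ be a cone. For each $y\in Y$ there is a unique $c(y)\in X$ with $f(c(y))=c_f(y)$ for all $f$. The function $c$ is continuous because all the composites $f\circ c=c_f$ are.
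\end{proof}

A \emph{continuum} is a non-empty connected compact Hausdorff space. A \emph{Peano continuum} is a Hausdorff continuous image of $I$; equivalently, a locally connected metrisable continuum. Its connected open subsets are path-connected. A \emph{dendrite} is a Peano continuum which contains no simple closed curve. A map is \emph{light} if its fibres are totally disconnected. We shall use the following classical facts, for which see~\cite{Engelking89,Engelking95,Nadler92}.

\begin{enumerate}
\item[(F1)] A Hausdorff space which admits a non-constant path contains an arc. An arc in a Tychonoff space is a retract of that space.
\item[(F2)] Every map $f\colon P\to K$ in $\KH$ has a \emph{monotone-light factorisation} $f=\ell\circ q$ in $\KH$, where $q\colon P\to R$ is a surjection with connected fibres and $\ell$ is light. The preimage under $q$ of a continuum is a continuum. If $P$ is a Peano continuum, so is $R$.
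\item[(F3)] A compact metrisable space which admits a light map to $I$ has dimension at most $1$.
\item[(F4)] If $X$ is compact Hausdorff and $\dim X\leq1$, every map from a closed subspace of $X$ to a circle extends to $X$.
\item[(F5)] Dendrites are contractible and have dimension at most $1$.
\item[(F6)] Let $a,b,c,d$ be distinct points of $\partial\Delta$, in this cyclic order. A continuum in $\Delta$ containing $a$ and $c$ meets every continuum in $\Delta$ containing $b$ and $d$.
\end{enumerate}

The triangle enters our arguments through the next observation.

\begin{lemma}\label{l:partition}
Let $F_0,F_1,F_2$ be closed subsets of a compact Hausdorff space $X$, with empty intersection. There is a map $p=(p_0,p_1,p_2)\colon X\to\Delta$ such that $p(F_i)\subseteq E_i$ for each $i$. If $\dim X\leq 1$, then $p$ can be chosen with values in $\partial\Delta$.
\end{lemma}
\begin{proof}
Take a partition of unity subordinate to the cover of $X$ by the sets $X\setminus F_i$. The resulting map sends $F_0\cup F_1\cup F_2$ into $\partial\Delta$. For the second assertion, apply (F4) to its restriction to this union.
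\end{proof}

\section{The representation by quasi-points}\label{s:quasi}

In this section we show that, as soon as some object of $\A$ contains an arc, an $\A$-point is determined by its effect on $I$-valued maps (Proposition~\ref{p:representation}). All spaces are compact Hausdorff until Section~\ref{s:tych}.

\begin{definition}
A \emph{quasi-point} of $X$ is a function $\zeta\colon C(X,I)\to I$ such that
\[
\zeta(\phi\circ u)=\phi(\zeta(u))\quad\text{for all } u\in C(X,I) \text{ and } \phi\in C(I,I).
\]
A closed set $F\subseteq X$ is \emph{$\zeta$-large}, or simply \emph{large}, if $\zeta(u)=0$ whenever $u$ vanishes on $F$.
\end{definition}

Each $x\in X$ gives a quasi-point $\ev_x\colon u\mapsto u(x)$, again called an evaluation. By Urysohn's Lemma, $\ev_x$ determines $x$. A map $f\colon X\to Y$ sends a quasi-point $\zeta$ of $X$ to the quasi-point $f_*\zeta\colon u\mapsto\zeta(u\circ f)$ of $Y$. This assignment is functorial, and $f_*\ev_x=\ev_{f(x)}$.

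\begin{lemma}\label{l:large}
For every quasi-point $\zeta$ of $X$:
\begin{enumerate}
\item the fibre $u^{-1}(\zeta(u))$ is large for each $u\in C(X,I)$;
\item a closed set is large if, and only if, it meets every large set;
\item $\zeta=\ev_x$ if, and only if, $\{x\}$ is large;
\item for each map $f\colon X\to Y$, images of $\zeta$-large sets are $f_*\zeta$-large, and preimages of $f_*\zeta$-large sets are $\zeta$-large.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin by showing that, for $u,v\in C(X,I)$,
\begin{equation}\label{eq:disjoint}
u\cdot v=0\quad\text{implies}\quad\zeta(u)\cdot\zeta(v)=0.
\end{equation}
Put $w=(1+u-v)/2$. Then $u=\max(2w-1,0)$ and $v=\max(1-2w,0)$. The same formulas express $\zeta(u)$ and $\zeta(v)$ in terms of $\zeta(w)$, so one of the two numbers is $0$.

For item 1, let $t=\zeta(u)$ and suppose that $v$ vanishes on $u^{-1}(t)$, while $s=\zeta(v)>0$. The image under $u$ of $\{x\mid v(x)\geq s/2\}$ is closed and omits $t$. Choose $\phi\in C(I,I)$ which vanishes on this image and satisfies $\phi(t)=1$. The product of $\phi\circ u$ and $\max(v-s/2,0)$ is zero, but $\zeta$ sends these maps to $1$ and $s/2$. This contradicts~\eqref{eq:disjoint}.

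For item 2, suppose $F$ and $G$ are disjoint large sets. Choose $u$ equal to $0$ on $F$ and to $1$ on $G$. Then $\zeta(u)=0$ and $1-\zeta(u)=\zeta(1-u)=0$, which is absurd. Conversely, if $F$ meets every large set and $u$ vanishes on $F$, then $\zeta(u)=0$ by item 1.

If $\{x\}$ is large, then $x\in u^{-1}(\zeta(u))$ for every $u$ by items 1 and 2. This is the non-trivial half of item 3. The first assertion in item 4 follows from the definitions. For the second, let $G$ be $f_*\zeta$-large. For every $\zeta$-large $F$, the set $f(F)$ meets $G$, and so $F$ meets $f^{-1}(G)$. Now use item 2.
\end{proof}

\begin{lemma}\label{l:three}
If a quasi-point $\zeta$ of $X$ is not an evaluation, there are three large sets with empty intersection.
\end{lemma}
\begin{proof}
Suppose any three large sets have a common point. By item 2 of Lemma~\ref{l:large}, the intersection of two large sets is then large. Large sets are non-empty, so by compactness some $x\in X$ belongs to all of them. In particular $x\in u^{-1}(\zeta(u))$ for every $u$, that is, $\zeta=\ev_x$.
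\end{proof}

\begin{lemma}\label{l:continuum}
Every large set contains a large continuum.
\end{lemma}
\begin{proof}
The fibres $u^{-1}(\zeta(u))$ and $v^{-1}(\zeta(v))$ always meet. Hence $|\zeta(u)-\zeta(v)|\leq\sup|u-v|$, and $\zeta$ is continuous for the uniform metric.

We show that if a large set $F$ is the disjoint union of closed sets $F'$ and $F''$, then one of them is large. Otherwise there are large sets $L'$ and $L''$ which are disjoint from $F'$ and $F''$, respectively. Choose $w'$ equal to $0$ on $F'$ and to $1$ on $F''\cup L'$. Choose $w''$ equal to $0$ on $F'\cup L''$ and to $1$ on $F''$. Then $\zeta(w')=1$ and $\zeta(w'')=0$. Every convex combination $w$ of $w'$ and $w''$ takes only the values $0$ and $1$ on $F$. Since $w^{-1}(\zeta(w))$ meets $F$, we get $\zeta(w)\in\{0,1\}$. This contradicts the continuity of $\zeta$.

It follows that the large clopen subsets of $F$ form an ultrafilter in the Boolean algebra of clopen subsets of $F$. Indeed, if $G$ and $H$ are two of them, then $G\setminus H$ misses $H$ and is not large, so $G\cap H$ is large. The intersection $C$ of this ultrafilter is a connected component of $F$. By compactness, $C$ meets every large set. Hence it is large.
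\end{proof}

\begin{lemma}\label{l:dim-one}
If $\dim X\leq1$, every quasi-point of $X$ is an evaluation.
\end{lemma}
\begin{proof}
Suppose $\zeta$ is not. Lemmas~\ref{l:three} and~\ref{l:partition} give a map $p\colon X\to\partial\Delta$ such that the three sides are $p_*\zeta$-large. There is a map $\partial\Delta\to I$ with finite fibres, so some finite set is $p_*\zeta$-large. By Lemma~\ref{l:continuum}, so is some singleton. Its element lies on all three sides, which is impossible.
\end{proof}

\begin{proposition}\label{p:representation}
Suppose some object of $\A$ contains an arc. The condition
\[
f_*\zeta=\ev_{\xi(f)}\quad\text{for all } f\colon X\to A \text{ with } A \text{ in } \A
\]
defines a bijection between the $\A$-points $\xi$ of $X$ and those quasi-points $\zeta$ of $X$ which become evaluations under every map to an object of $\A$. It matches the two evaluations at each $x\in X$.
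\end{proposition}
\begin{proof}
By (F1) there are $K$ in $\A$ and maps $j\colon I\to K$, $r\colon K\to I$ such that $r\circ j$ is the identity. Given $\xi$, put $\zeta(u)=r(\xi(j\circ u))$. For all $f\colon X\to A$ with $A$ in $\A$, and all $\psi\in C(A,I)$,
\begin{equation}\label{eq:push}
\zeta(\psi\circ f)=r(\xi(j\circ\psi\circ f))=(r\circ j\circ\psi)(\xi(f))=\psi(\xi(f)).
\end{equation}
Taking $f=j\circ u$ and $\psi=\phi\circ r$, we see that $\zeta$ is a quasi-point. Equation~\eqref{eq:push} then says that $f_*\zeta=\ev_{\xi(f)}$. No other quasi-point has this property, because $\zeta(u)=((j\circ u)_*\zeta)(r)$.

Conversely, let $\zeta$ be a quasi-point as in the statement. The condition $f_*\zeta=\ev_{\xi(f)}$ determines $\xi(f)$, and $\xi$ is an $\A$-point because $(a\circ f)_*\zeta=a_*f_*\zeta$. The last assertion holds since $f_*\ev_x=\ev_{f(x)}$.
\end{proof}

\section{Thinness}\label{s:thin}

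\begin{definition}
A space $K$ is \emph{thin} if every loop $\gamma$ which is null-homotopic in $K$ is null-homotopic in $\gamma(\partial\Delta)$. A \emph{thick triangle} in $K$ is a map $\sigma\colon\Delta\to K$ such that
\[
\sigma(E_0)\cap\sigma(E_1)\cap\sigma(E_2)=\emptyset.
\]
\end{definition}

Note that $K$ is thin precisely when $\pi_1(B,b)\to\pi_1(K,b)$ is injective for every closed $B\subseteq K$ and every $b\in B$.

\begin{lemma}\label{l:thick}
If $K$ admits a thick triangle, then $K$ is not thin and $\dim K\geq2$.
\end{lemma}
\begin{proof}
Let $\sigma$ be thick. By Lemma~\ref{l:partition} there is $p\colon K\to\Delta$ with $p(\sigma(E_i))\subseteq E_i$ for each $i$. The restriction of $p\circ\sigma$ to $\partial\Delta$ sends each side into itself. The linear homotopy therefore joins it to the identity within $\partial\Delta$, and so it is not null-homotopic there. Since $p$ sends $\sigma(\partial\Delta)$ into $\partial\Delta$, the restriction of $\sigma$ to $\partial\Delta$ is not null-homotopic in its image. It is null-homotopic in $K$, so $K$ is not thin. If $\dim K\leq1$, we could choose $p$ with values in $\partial\Delta$. Then $p\circ\sigma$ would provide the null-homotopy that we have just excluded.
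\end{proof}

To prove a converse we construct a quasi-point of $\Delta$. Say that a continuum in $\Delta$ is \emph{spanning} if it meets all three sides. For instance, each side is spanning. The next lemma is a continuous relative of the fact that the board game~Y has exactly one winner.

\begin{lemma}\label{l:spanning}
Any two spanning continua meet, and every map $u\colon\Delta\to I$ is constant on some spanning continuum.
\end{lemma}
\begin{proof}
Suppose $C$ and $C'$ are disjoint spanning continua. By (F6), the set $C'\cap\partial\Delta$ is contained in a single component $J'$ of $\partial\Delta\setminus C$. The complement $J=\partial\Delta\setminus J'$ is connected and contains $C\cap\partial\Delta$. Thus, $J$ and $J'$ both meet all three sides. Now, a connected subset of $\partial\Delta$ which omits both endpoints of a side $E_i$ either misses $E_i$, or misses the other two sides. So each of $J$ and $J'$ contains at least two of the three vertices. This is impossible, because they are disjoint.

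For the second assertion, let $u=\ell\circ q$ be the monotone-light factorisation, with $q\colon\Delta\to R$. We have $\dim R\leq1$ by (F3), so $q$ is not thick by Lemma~\ref{l:thick}. The fibre of $q$ over a point of $q(E_0)\cap q(E_1)\cap q(E_2)$ is a spanning continuum on which $u$ is constant.
\end{proof}

For $u\in C(\Delta,I)$, let $\mu(u)$ be the value of $u$ on a spanning continuum on which it is constant. By the previous lemma, $\mu(u)$ is well-defined. If $u$ is constant on a set then so is $\phi\circ u$, hence $\mu$ is a quasi-point. It is not an evaluation, since it sends all three coordinate functions to $0$.

\begin{lemma}\label{l:mu}
For a map $f\colon\Delta\to K$, the quasi-point $f_*\mu$ is an evaluation if, and only if, $f$ is constant on some spanning continuum.
\end{lemma}
\begin{proof}
If $f$ has the constant value $y$ on a spanning continuum, then $f_*\mu=\ev_y$. Conversely, if $f_*\mu=\ev_y$ then $f^{-1}(y)$ is $\mu$-large by Lemma~\ref{l:large}. As $\Delta$ is metrisable, $f^{-1}(y)=u^{-1}(0)$ for some $u\in C(\Delta,I)$. Then $\mu(u)=0$, so $f^{-1}(y)$ contains a spanning continuum.
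\end{proof}

Every quasi-point other than an evaluation can be mapped onto this single example:

\begin{proposition}\label{p:universal}
If a quasi-point $\zeta$ of $X$ is not an evaluation, then $p_*\zeta=\mu$ for some map $p\colon X\to\Delta$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{l:three} and~\ref{l:partition}, there is $p\colon X\to\Delta$ such that the three sides are large for $\eta=p_*\zeta$. Let $u\in C(\Delta,I)$. The fibre $u^{-1}(\eta(u))$ contains an $\eta$-large continuum, by Lemmas~\ref{l:large} and~\ref{l:continuum}. This continuum meets every $\eta$-large set, so it is spanning. Therefore $\eta(u)=\mu(u)$.
\end{proof}

We need one more lemma, which produces thick triangles.

\begin{lemma}\label{l:filling}
Let $P$ be a simply connected Peano continuum, and $f\colon P\to K$ a map. Suppose $C_0,C_1,C_2$ are pairwise intersecting continua in $P$ such that $f(C_0)\cap f(C_1)\cap f(C_2)=\emptyset$. Then $f\circ h$ is a thick triangle for some $h\colon\Delta\to P$.
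\end{lemma}
\begin{proof}
Choose $p\colon K\to\Delta$ such that $p_i$ vanishes on $f(C_i)$. Let $U_i$ be the component of the open set $\{x\in P\mid p_i(f(x))<1/3\}$ which contains $C_i$. It is open and connected, hence path-connected. For $\{i,j,k\}=\{0,1,2\}$, choose $h(v_i)\in C_j\cap C_k$. The endpoints $v_j,v_k$ of $E_i$ are then sent into $C_i$, so $h$ can be extended to $E_i$ by a path in $U_i$. The resulting loop extends to $\Delta$ because $P$ is simply connected. We have $p_i<1/3$ on $f(h(E_i))$. As $p_0+p_1+p_2=1$, these three sets have no common point.
\end{proof}

\begin{proposition}\label{p:thin}
For a compact Hausdorff space $K$, the following are equivalent:
\begin{enumerate}
\item $K$ is thin;
\item $K$ admits no thick triangle;
\item $f_*\mu$ is an evaluation for every map $f\colon\Delta\to K$;
\item every map from a simply connected Peano continuum to $K$ factors through a dendrite.
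\end{enumerate}
\end{proposition}
\begin{proof}
$1\Rightarrow2$. This is contained in Lemma~\ref{l:thick}.

$2\Rightarrow3$. Suppose $f_*\mu$ is not an evaluation. By Lemma~\ref{l:three} there are $f_*\mu$-large sets $G_0,G_1,G_2$ with empty intersection. Each $f^{-1}(G_i)$ is $\mu$-large, so it contains a $\mu$-large continuum $C_i$ by Lemma~\ref{l:continuum}. These continua intersect pairwise, and Lemma~\ref{l:filling} yields a thick triangle in $K$.

$3\Rightarrow4$. Let $P$ be a simply connected Peano continuum, and $f\colon P\to K$ a map with monotone-light factorisation $\ell\circ q$, where $q\colon P\to R$. We show that the Peano continuum $R$ is a dendrite. Otherwise there is an embedding $e\colon\partial\Delta\to R$. Apply Lemma~\ref{l:filling} to $q$ and to the continua $q^{-1}(e(E_i))$. We obtain $h\colon\Delta\to P$ such that $q\circ h$ is thick. By item 3 and Lemma~\ref{l:mu}, the map $f\circ h$ is constant on a spanning continuum $C$. Then $q(h(C))$ is a continuum inside a fibre of $\ell$, so it is a single point. This point belongs to each $q(h(E_i))$, contradicting thickness.

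$4\Rightarrow1$. A null-homotopic loop $\gamma$ extends to a map on $\Delta$. Write this map as $\ell\circ q$, where the codomain of $q$ is a dendrite. The Peano continuum $q(\partial\Delta)$ is again a dendrite, hence contractible. So $\gamma$ is null-homotopic in $\ell(q(\partial\Delta))=\gamma(\partial\Delta)$.
\end{proof}

\section{The main result}\label{s:main}

We can now characterise the codense subcategories of $\KH$.

\begin{theorem}\label{t:main}
For a full subcategory $\A$ of $\KH$, the following are equivalent:
\begin{enumerate}
\item $\A$ is codense;
\item some object of $\A$ is codense;
\item the triangle $\Delta$ is the limit of its canonical diagram in $\A$;
\item some object of $\A$ is not thin, i.e.\ it carries a null-homotopic loop which is not null-homotopic in its own image.
\end{enumerate}
\end{theorem}
\begin{proof}
$1\Rightarrow3$. This holds by definition.

$3\Rightarrow4$. By Lemma~\ref{l:points}, the maps from $\Delta$ to objects of $\A$ separate points. So some object of $\A$ admits a non-constant path, and contains an arc by (F1). Suppose all objects of $\A$ are thin. By Propositions~\ref{p:thin} and~\ref{p:representation}, the quasi-point $\mu$ corresponds to an $\A$-point of $\Delta$ which is not an evaluation. This contradicts Lemma~\ref{l:points}.

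$4\Rightarrow1$. Let $K$ be an object of $\A$ which is not thin. By Proposition~\ref{p:thin} there is $f\colon\Delta\to K$ such that $f_*\mu$ is not an evaluation. The map $f$ is not constant, so $K$ contains an arc. Hence the maps into $K$ separate the points of any $X$ in $\KH$. Let $\xi$ be an $\A$-point of $X$, and $\zeta$ the quasi-point associated with it by Proposition~\ref{p:representation}. If $\zeta$ were not an evaluation, Proposition~\ref{p:universal} would give $p\colon X\to\Delta$ with $(f\circ p)_*\zeta=f_*\mu$. But $(f\circ p)_*\zeta$ is the evaluation at $\xi(f\circ p)$. So $\zeta$ is an evaluation, and so is $\xi$. Lemma~\ref{l:points} shows that $\A$ is codense.

Finally, $2\Leftrightarrow4$ follows by applying $1\Leftrightarrow4$ to subcategories with one object.
\end{proof}

When codensity fails, the objects of $\A$ see no more of a cube or of a higher sphere than the interval does.

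\begin{corollary}
Suppose $\A$ is not codense, and one of its objects contains an arc. Then every quasi-point of a simply connected Peano continuum $P$ corresponds to an $\A$-point of $P$.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:main} and Proposition~\ref{p:thin}, every map from $P$ to an object of $\A$ factors through a dendrite. Quasi-points of dendrites are evaluations, by (F5) and Lemma~\ref{l:dim-one}. Now apply Proposition~\ref{p:representation}.
\end{proof}

\begin{example}\label{ex:basic}
The following are immediate consequences of the theorem.
\begin{itemize}
\item The subcategory of all spaces of dimension at most $1$ is not codense, by Lemma~\ref{l:thick} and Proposition~\ref{p:thin}.
\item A space containing a null-homotopic simple closed curve is codense.
\item A space with a non-trivial homotopy group $\pi_n$, for some $n\geq2$, is codense. Indeed, every map from the $n$-sphere to a thin space factors through a dendrite, and so is null-homotopic.
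\end{itemize}
\end{example}

For spaces with good local properties, codensity depends only on the dimension.

\begin{corollary}\label{c:anr}
A semilocally simply connected Peano continuum $K$ is codense if, and only if, $\dim K\geq2$.
\end{corollary}
\begin{proof}
Necessity was noted above. Suppose $\dim K\geq2$, and fix a compatible metric. By compactness there is $\epsilon>0$ such that every loop of diameter less than $\epsilon$ is null-homotopic in $K$. Subdividing the domain of a surjection $I\to K$, we write $K$ as a finite union of Peano continua of diameter less than $\epsilon$. By the sum theorem, one of them has dimension at least $2$. It is not a dendrite, so it contains a simple closed curve. This curve is null-homotopic in $K$.
\end{proof}

\begin{example}
Bing and Borsuk constructed a compact metrisable absolute retract of dimension $3$ which contains no copy of $I^2$~\cite{BB64}. It is a contractible Peano continuum, so it is codense by Corollary~\ref{c:anr}. Thus, a codense space need not contain a square.
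\end{example}

Semilocal simple connectedness cannot be omitted from Corollary~\ref{c:anr}, however large the dimension.

\begin{proposition}
For every $n\in\{1,2,\ldots,\infty\}$ there is a Peano continuum of dimension $n$ which is not codense.
\end{proposition}
\begin{proof}
Let $Z$ be a metrisable continuum of dimension $n$ which contains no arc, such as a hereditarily indecomposable one~\cite{Bing51}. Choose a surjective map $c$ from the Cantor set $D\subseteq I$ onto $Z$. Let $K$ be the quotient of $I$ obtained by identifying the points of $D$ that have the same image under $c$. The equivalence relation is closed, so $K$ is a Peano continuum. It contains $Z$ as a closed subspace, and $K\setminus Z$ is homeomorphic to $I\setminus D$. By the countable sum theorem, $\dim K=n$.

Let $f\colon\Delta\to K$ have monotone-light factorisation $\ell\circ q$, with $q\colon\Delta\to R$. It is enough to prove that $R$ is a dendrite. For then $q$ is not thick by Lemma~\ref{l:thick}, so neither is $f$, and Proposition~\ref{p:thin} shows that $K$ is thin.

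Suppose $R$ contains a simple closed curve $J$. The light map $\ell$ is not constant on $J$, and $Z$ contains no arc, so $\ell(J)\not\subseteq Z$. Choose a closed interval $L\subseteq K\setminus Z$ whose interior meets $\ell(J)$. Let $B$ and $V$ be the preimages under $\ell$ of $L$ and of its interior. Then $V$ is open and meets $J$, and $\dim B\leq1$ by (F3). Choose a map $g\colon J\to S^1$ which is not null-homotopic and takes the value $1$ outside a subarc contained in $V$. Extend it by the value $1$ to the closed set $J\cup(R\setminus V)$. Using (F4) on $B$, extend it further to $R=B\cup(R\setminus V)$.

The map $g\circ q$ lifts to a map $\Delta\to\R$ along the universal covering of $S^1$. This lift is constant on the fibres of $q$, because they are connected. It therefore descends to a lift of $g$. So $g$ is null-homotopic, contrary to the choice of its restriction to $J$.
\end{proof}

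\begin{remark}
We do not know whether every codense space contains a null-homotopic \emph{simple} closed curve. The proof of Corollary~\ref{c:anr} shows that this holds for semilocally simply connected Peano continua.
\end{remark}

\section{Isbell's Theorem}\label{s:isbell}

The boundary of the square is a null-homotopic simple closed curve, so Isbell's theorem is an instance of Example~\ref{ex:basic}. Its statement involves all self-maps of the square. We show that finitely many of them suffice, and that the same is true for every finite-dimensional metrisable codense space.

\begin{theorem}\label{t:finite}
Let $K$ be a finite-dimensional compact metrisable space which is not thin. There is a finite set $\Sigma$ of self-maps of $K$ such that, for every $X$ in $\KH$, each function $\xi\colon C(X,K)\to K$ commuting with the members of $\Sigma$ is the evaluation at a unique point. Consequently, $C(-,K)$ is a full and faithful functor from $\KH^{\op}$ to the category of algebras with unary operations indexed by $\Sigma$.
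\end{theorem}
\begin{proof}
Fix an irrational $\alpha\in I$, and let $\Psi$ consist of the following self-maps of $I$:
\[
n(t)=1-t,\qquad d(t)=\min(2t,1),\qquad b(t)=1-|2t-1|,\qquad s(t)=(t+\alpha)/2.
\]
Write $M$ for the monoid they generate. It contains the maps $t\mapsto\max(1-2t,0)$ and $t\mapsto\max(2t-1,0)$, which equal $n\circ d$ and $d'=n\circ d\circ n$.

\begin{claim}
For all $t\in I$ and $\epsilon>0$, some $\psi\in M$ is positive at $t$ and vanishes outside $(t-\epsilon,t+\epsilon)$.
\end{claim}
\begin{proof}[Proof of Claim]
For each dyadic interval $[k/2^m,(k+1)/2^m]\subseteq I$, a suitable composite of $m$ copies of $d$ and $d'$ equals $0$ to its left, equals $1$ to its right, and is affine on it. Following it by $b$ gives a member of $M$ which is positive exactly on $(k/2^m,(k+1)/2^m)$. This settles the case where $t$ is not a dyadic rational. If it is, then $s(t)$ is irrational, and we precompose with $s$ a map chosen for $s(t)$ and $\epsilon/2$.
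\end{proof}

Let $\sigma$ be a thick triangle in $K$, and choose $p\colon K\to\Delta$ such that $p_i$ vanishes on $\sigma(E_i)$. Choose $j\colon I\to K$ and $r\colon K\to I$ with $r\circ j$ the identity. By the Menger--N\"obeling Theorem, there are maps $c_1,\ldots,c_N\colon K\to I$ which separate points. Let $\Sigma$ consist of the maps $j\circ\psi\circ r$ for $\psi\in\Psi$, the maps $j\circ p_i$, and the maps $j\circ c_k$.

Suppose $\xi$ commutes with $\Sigma$, and put $\zeta(u)=r(\xi(j\circ u))$. The computation in~\eqref{eq:push} shows that $\zeta$ commutes with $M$, and that for all $f\in C(X,K)$,
\begin{equation}\label{eq:finite}
\zeta(p_i\circ f)=p_i(\xi(f))\quad\text{and}\quad\zeta(c_k\circ f)=c_k(\xi(f)).
\end{equation}
The proof of~\eqref{eq:disjoint} uses only $n\circ d$ and $d'$, so $\zeta$ satisfies~\eqref{eq:disjoint}. We deduce that $\zeta$ is a quasi-point. Let $t=\zeta(u)$ and $t'=\zeta(\phi\circ u)$, and suppose $t'\neq\phi(t)$. By the claim and the continuity of $\phi$, there are $\psi,\psi'\in M$ with $\psi(t)>0$, $\psi'(t')>0$ and $\psi\cdot(\psi'\circ\phi)=0$. Then $\psi\circ u$ and $\psi'\circ\phi\circ u$ violate~\eqref{eq:disjoint}.

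If $\zeta$ is not an evaluation, choose $g\colon X\to\Delta$ with $g_*\zeta=\mu$, and put $f=\sigma\circ g$. As $p_i\circ\sigma$ vanishes on the spanning continuum $E_i$, equation~\eqref{eq:finite} gives $p_i(\xi(f))=\mu(p_i\circ\sigma)=0$ for every $i$. This is impossible, since the $p_i$ sum to $1$. So $\zeta=\ev_x$ for some $x$, and~\eqref{eq:finite} gives $\xi(f)=f(x)$ for every $f$. The point $x$ is unique because $K$ contains an arc.

Finally, let $H\colon C(X,K)\to C(Y,K)$ be a homomorphism. For each $y\in Y$, the function $f\mapsto H(f)(y)$ is the evaluation at a unique point $h(y)\in X$. Then $f\circ h=H(f)$ for all $f$, and $h$ is continuous as in the proof of Lemma~\ref{l:points}.
\end{proof}

\section{Linearity of quasi-states}\label{s:states}

Codensity concerns the recognition of the points of $X$. We now show that the same criterion governs the recognition of probability measures.

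A \emph{quasi-state} on $X$ is a function $\rho\colon C(X,\R)\to\R$ which satisfies $\rho(1)=1$, is non-negative on non-negative maps, and is linear on each closed unital subalgebra generated by one element. Quasi-states are pushed forward along maps in the same way as quasi-points. For closed $F$ and open $U$, put
\[
\tau(F)=\inf\{\rho(u)\mid u\geq0,\ u\geq1\text{ on }F\},\qquad\tau(U)=1-\tau(X\setminus U).
\]
We use the following parts of Aarnes' representation theorem~\cite{Aarnes91}. The set function $\tau$ determines $\rho$. It is monotone, and additive on disjoint closed sets. Moreover, $\tau(U)$ is the supremum of $\tau(F)$ over the closed subsets $F$ of $U$.

Suppose, in addition, that $\tau(U\cup V)\leq\tau(U)+\tau(V)$ for all open $U$ and $V$. Then $\tau$ is a regular content on the closed sets, and so extends to a regular Borel probability measure~\cite[Section~54]{Halmos50}. The integral against this measure is a quasi-state with the same set function as $\rho$. Hence $\rho$ is linear in this case; cf.~\cite{Wheeler95}.

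\begin{theorem}
A full subcategory $\A$ of $\KH$ is codense if, and only if, it has the following property: for every $X$ in $\KH$, a quasi-state $\rho$ on $X$ is linear provided $f_*\rho$ is linear for each map $f$ from $X$ to an object of $\A$.
\end{theorem}
\begin{proof}
Suppose $\A$ is codense. Some $K$ in $\A$ admits a thick triangle $\sigma$. Choose $p\colon K\to\Delta$ such that $p_i$ vanishes on $\sigma(E_i)$. Let $\rho$ be a quasi-state on $X$ whose images in $\A$ are linear. Given closed sets $F_0,F_1,F_2$ with empty intersection, choose $g\colon X\to\Delta$ with $g(F_i)\subseteq E_i$. The map $1-p_i\circ\sigma\circ g$ is non-negative and equals $1$ on $F_i$. Since $(\sigma\circ g)_*\rho$ is linear,
\[
\tau(F_0)+\tau(F_1)+\tau(F_2)\leq\sum_{i}\rho(1-p_i\circ\sigma\circ g)=2.
\]
Apply this to $X\setminus U$, $X\setminus V$ and a closed subset $F$ of $U\cup V$. We obtain $\tau(F)\leq\tau(U)+\tau(V)$. Taking the supremum over $F$ shows that $\tau$ is subadditive on open sets, so $\rho$ is linear.

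Suppose $\A$ is not codense. For $u\in C(\Delta,\R)$, let $\rho(u)$ be the value of $u$ on a spanning continuum on which it is constant. This is well-defined by Lemma~\ref{l:spanning}, after rescaling $u$. As $\rho(\phi\circ u)=\phi(\rho(u))$ for every $\phi\in C(\R,\R)$, the function $\rho$ is a quasi-state. It is not linear, since it vanishes on the three coordinate functions. All objects of $\A$ are thin. So every map $f$ from $\Delta$ to one of them is constant on a spanning continuum, by Proposition~\ref{p:thin} and Lemma~\ref{l:mu}. Thus $f_*\rho$ is an evaluation, and in particular it is linear.
\end{proof}

\section{Tychonoff spaces}\label{s:tych}

We finish by removing the compactness assumption. Let $\A$ be a class of Tychonoff spaces. Following~\cite{EM58}, a space is \emph{$\A$-compact} if it is homeomorphic to a closed subspace of a product of members of $\A$. The definitions of $\A$-point and of thin space make sense in this setting. Since a homotopy of loops has compact image, a Tychonoff space is thin precisely when all its compact subspaces are.

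\begin{theorem}\label{t:tych}
Let $\A$ be a class of Tychonoff spaces, one of which contains an arc. Then $\A$ is codense in the category of $\A$-compact spaces if, and only if, some member of $\A$ is not thin.
\end{theorem}
\begin{proof}
The maps from an $\A$-compact space to members of $\A$ separate its points and induce its topology. So, as in Lemma~\ref{l:points}, codensity means that every $\A$-point of an $\A$-compact space is an evaluation. Fix a member $K$ of $\A$ and maps $j\colon I\to K$, $r\colon K\to I$ with $r\circ j$ the identity.

Suppose all members of $\A$ are thin. The space $\Delta$ is $\A$-compact, because it embeds in $K^3$. By Proposition~\ref{p:thin} and Lemma~\ref{l:mu}, applied to $f(\Delta)$, each map $f$ from $\Delta$ to a member of $\A$ is constant on some spanning continuum. The constant value $\xi(f)$ is unique by Lemma~\ref{l:spanning}, so $\xi$ is an $\A$-point. It sends the composite of $j$ with each coordinate function to $j(0)$. Hence it is not an evaluation.

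Conversely, let $\sigma$ be a thick triangle in a member of $\A$, and $\xi$ an $\A$-point of an $\A$-compact space $X$. Write $\beta$ for the Stone--\v{C}ech compactification, and identify $C(X,I)$ with $C(\beta X,I)$. By the computation in~\eqref{eq:push}, the function $\zeta(u)=r(\xi(j\circ u))$ is a quasi-point of $\beta X$, and $(\beta f)_*\zeta=\ev_{\xi(f)}$ for all $f\colon X\to A$ with $A$ in $\A$. If $\zeta$ is not an evaluation, choose $p\colon\beta X\to\Delta$ with $p_*\zeta=\mu$, and let $f$ be the restriction of $\sigma\circ p$ to $X$. Then $\xi(f)$ lies in all three sets $\sigma(E_i)$, since they are large for $(\beta f)_*\zeta$. This contradicts thickness. So there is $z\in\beta X$ such that $\xi(f)=(\beta f)(z)$ for every $f$.

Choose a closed embedding $e=(f_k)_k\colon X\to\prod_kA_k$ with each $A_k$ in $\A$. Adding coordinates preserves closed embeddings, so we may assume that every $j\circ u$ with $u\in C(X,I)$ occurs among the $f_k$. The point $((\beta f_k)(z))_k$ lies in $\prod_kA_k$ and in the closure of $e(X)$. It is therefore $e(x)$ for some $x\in X$. Then $z$ and $x$ are not separated by any map $\beta X\to I$. Hence $z=x$, and $\xi$ is the evaluation at $x$.
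\end{proof}

If the members of $\A$ are realcompact and one of them contains a closed copy of $\R$, then the $\A$-compact spaces are exactly the realcompact ones. An adaptation of Isbell's argument to this category appears in~\cite[Theorem~4.6]{Ghazel24}. Theorem~\ref{t:tych} shows, for instance, that the line is not codense among realcompact spaces, whereas its disjoint union with the space of Bing and Borsuk is.

\begin{thebibliography}{99}

\bibitem{Aarnes91}
J.~F.~Aarnes, \emph{Quasi-states and quasi-measures}, Adv. Math. \textbf{86} (1991), 41--67.

\bibitem{Aarnes93}
J.~F.~Aarnes, \emph{Pure quasi-states and extremal quasi-measures}, Math. Ann. \textbf{295} (1993), 575--588.

\bibitem{AL21}
T.~Avery and T.~Leinster, \emph{Isbell conjugacy and the reflexive completion}, Theory Appl. Categ. \textbf{36} (2021), 306--347.

\bibitem{Bing51}
R.~H.~Bing, \emph{Higher-dimensional hereditarily indecomposable continua}, Trans. Amer. Math. Soc. \textbf{71} (1951), 267--273.

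\bibitem{BB64}
R.~H.~Bing and K.~Borsuk, \emph{A 3-dimensional absolute retract which does not contain any disk}, Fund. Math. \textbf{54} (1964), 159--175.

\bibitem{CC06}
J.~W.~Cannon and G.~R.~Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. \textbf{153} (2006), 2648--2672.

\bibitem{CF57}
M.~L.~Curtis and M.~K.~Fort, Jr., \emph{Homotopy groups of one-dimensional spaces}, Proc. Amer. Math. Soc. \textbf{8} (1957), 577--579.

\bibitem{CF59}
M.~L.~Curtis and M.~K.~Fort, Jr., \emph{The fundamental group of one-dimensional spaces}, Proc. Amer. Math. Soc. \textbf{10} (1959), 140--148.

\bibitem{Engelking89}
R.~Engelking, \emph{General topology}, second ed., Heldermann, Berlin, 1989.

\bibitem{Engelking95}
R.~Engelking, \emph{Theory of dimensions, finite and infinite}, Heldermann, Lemgo, 1995.

\bibitem{EM58}
R.~Engelking and S.~Mr\'owka, \emph{On $E$-compact spaces}, Bull. Acad. Polon. Sci. \textbf{6} (1958), 429--436.

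\bibitem{GH70}
F.~Galvin and A.~Horn, \emph{Operations preserving all equivalence relations}, Proc. Amer. Math. Soc. \textbf{24} (1970), 521--523.

\bibitem{GK39}
I.~Gelfand and A.~Kolmogorov, \emph{On rings of continuous functions on topological spaces}, Dokl. Akad. Nauk SSSR \textbf{22} (1939), 11--15.

\bibitem{Ghazel24}
M.~Ghazel, \emph{Kan extendable subcategories and fibrewise topology}, arXiv:2406.18399 (2024).

\bibitem{Halmos50}
P.~R.~Halmos, \emph{Measure theory}, Van Nostrand, New York, 1950.

\bibitem{Isbell60}
J.~R.~Isbell, \emph{Adequate subcategories}, Illinois J. Math. \textbf{4} (1960), 541--552.

\bibitem{Kaplansky47}
I.~Kaplansky, \emph{Lattices of continuous functions}, Bull. Amer. Math. Soc. \textbf{53} (1947), 617--623.

\bibitem{KG71}
J.~F.~Kennison and D.~Gildenhuys, \emph{Equational completion, model induced triples and pro-objects}, J. Pure Appl. Algebra \textbf{1} (1971), 317--346.

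\bibitem{Leinster13}
T.~Leinster, \emph{Codensity and the ultrafilter monad}, Theory Appl. Categ. \textbf{28} (2013), 332--370.

\bibitem{LWMU25}
F.~Lenke, N.~Wittrock, S.~Milius, and H.~Urbat, \emph{Codensity monads via density and duality}, arXiv:2509.26197 (2025).

\bibitem{Nadler92}
S.~B.~Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, New York, 1992.

\bibitem{Wheeler95}
R.~F.~Wheeler, \emph{Quasi-measures and dimension theory}, Topology Appl. \textbf{66} (1995), 75--92.

\end{thebibliography}

\end{document}
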